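\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
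\newcommand{\an}{\mathrm{an}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[The basic locus of GSpin Shimura varieties with vertex level]{The basic locus of GSpin Shimura varieties with vertex level: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He--Zhou which describes, in terms of Deligne--Lusztig varieties, the reduced scheme underlying a basic GSpin Rapoport--Zink space with vertex level. The proof uses neither local models nor deformation theory with tensors, and it includes the self-dual case of Howard--Pappas.
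\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the basic locus of a GSpin Shimura variety at an odd prime $p$ where the level is defined by a vertex lattice. Through $p$-adic uniformization, this locus is governed by the reduced scheme underlying a Rapoport--Zink space. He and Zhou \cite{HZ} showed that this scheme is covered by two families of special cycles, and identified each reduced cycle, as a scheme, with the closure of a Deligne--Lusztig variety. We give a shorter and more elementary proof of their theorem, in the same generality.

Descriptions of this kind go back to the work of Vollaard \cite{Vo} and Vollaard--Wedhorn \cite{VW} on unitary groups. For spinor similitudes, the self-dual case is due to Howard--Pappas \cite{HP} and the almost self-dual case to Oki \cite{Oki}. The group-theoretic results of G\"ortz--He--Nie \cite{GHN} apply at every parahoric level, but they only describe the perfection. To our knowledge, \cite{HZ} contains the only earlier proof of the scheme-theoretic statement at an arbitrary vertex level.

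The main difficulty is to show, without a moduli description, that a certain bijection on points comes from an isomorphism of schemes. Howard and Pappas use a theorem on torsors under reductive group schemes, which confines their argument to hyperspecial level. He and Zhou, following ideas of \cite{LTXZZ} and \cite{LZ}, compute and compare the tangent spaces of the local model, of the special cycle and of the Deligne--Lusztig variety. Our observation is that none of these spaces has to be computed. The Dieudonn\'e lattices along a cycle lie in one orbit of a smooth group scheme. Differentiating this action shows that a tangent vector vanishes on one side of the bijection exactly when it vanishes on the other.

\subsection{Main results}
Let $k=\overline{\F}_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. A lattice $\Lambda$ in a quadratic space over $\Q_p$ or $K$ is a \emph{vertex lattice} if $p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Its \emph{type} $t_\Lambda$ is the length of $\Lambda^\vee/\Lambda$. Fix a quadratic space $(V,q)$ over $\Q_p$ of dimension $n\ge3$ and a vertex lattice $L\subset V$ of type $h$. Let $G=\GSpin(V)$, let $\mu$ be its standard minuscule cocharacter, and let $b\in G(K)$ represent the basic class in $B(G,\mu)$. These data define a Rapoport--Zink space $\cN_L=\bigsqcup_{\ell\in\Z}\cN_L^{(\ell)}$, which we recall in \S\ref{ss:RZ}.

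\subsubsection{Special cycles and special lattices}
Let $\Phi=b\sigma$ act on $V_K$ and put $\bV=V_K^\Phi$. A lattice $\bL\subset\bV$ defines special cycles $\cZ(\bL)$ and $\cY(\bL)$ in $\cN_L$. Write $\cV^{\ge h}$ and $\cV^{\le h}$ for the sets of vertex lattices in $\bV$ of type at least $h$ and at most $h$. A \emph{special lattice} is a vertex lattice $M\subset V_K$ of type $h$ such that $(M+\Phi M)/M$ has length at most $1$. The three statements below are those of \cite[\S1.1]{HZ}.

\begin{theorem}\label{thm:1}
Let $\ell\in\Z$.
\begin{enumerate}
\item The formal scheme $\cN_L^{(\ell)}$ is connected.
\item A natural map $y\mapsto M_y$ identifies the set of special lattices with $\cN_L^{(\ell)}(k)$ if $0<h<n$, and with $\cN_L^{(\ell)}(k)\sqcup\cN_L^{(\ell+1)}(k)$ if $h\in\{0,n\}$. In the second case no special lattice is $\Phi$-stable.
\item The special cycles attached to vertex lattices cover the reduced scheme:
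\[
\cN_{L,\red}^{(\ell)}=\bigcup_{\Lambda\in\cV^{\ge h}}\cZ_\red^{(\ell)}(\Lambda)\ \cup\bigcup_{\Lambda\in\cV^{\le h}}\cY_\red^{(\ell)}(\Lambda^\vee).
\]
\end{enumerate}
\end{theorem}

For $\Lambda\in\cV^{\ge h}$, give $\Lambda_W^\vee/\Lambda_W$ the quadratic form induced by $pq$. Let $S_\Lambda$ be the reduced projective scheme of totally isotropic subspaces $\sV$ of this space such that
\[
\dim\sV=\tfrac12|t_\Lambda-h|,\qquad \dim(\sV+\Phi\sV)\le\dim\sV+1 .
\]
For $\Lambda\in\cV^{\le h}$, define $R_\Lambda$ by the same conditions in $(\Lambda_W/p\Lambda_W^\vee,q)$. If $0<h<n$, put $S_\Lambda^{(\ell)}=S_\Lambda$ and $R_\Lambda^{(\ell)}=R_\Lambda$. If $h\in\{0,n\}$, these schemes have two connected components, and the superscript selects one of them according to the parity of $\ell$; see \S\ref{sss:H}. (For these two values of $h$, the equivalent convention of \cite[\S7.3]{HZ} is to take two consecutive values of $\ell$ together.)

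\begin{theorem}\label{thm:2}
The maps $y\mapsto M_y/\Lambda_W$ and $y\mapsto pM_y^\vee/p\Lambda_W^\vee$ come from isomorphisms of $k$-schemes
\[
\cZ_\red^{(\ell)}(\Lambda)\cong S_\Lambda^{(\ell)}\quad(\Lambda\in\cV^{\ge h}),\qquad
\cY_\red^{(\ell)}(\Lambda^\vee)\cong R_\Lambda^{(\ell)}\quad(\Lambda\in\cV^{\le h}).
\]
These schemes are normal and irreducible, and each is the closure of a Deligne--Lusztig variety. They are points if $t_\Lambda=h$. Otherwise their dimensions are $\frac{t_\Lambda+h}2-1$ and $n-\frac{t_\Lambda+h}2-1$.
\end{theorem}

Let $\varpi=\sqrt p$. For a vertex lattice $\Lambda$ put $\Lambda^\sharp=\varpi\Lambda^\vee$. This is a vertex lattice of type $n-t_\Lambda$, isometric to $(\Lambda^\vee,pq)$.

\begin{proposition}\label{prop:dual}
There is a natural isomorphism $\cN_L\cong\cN_{L^\sharp}$ which carries $\cY(\bL)$ onto $\cZ(\varpi\bL)$ for every lattice $\bL\subset\bV$. For $\Lambda\in\cV^{\le h}$ it induces, through Theorem \ref{thm:2}, the isomorphism $R_\Lambda\cong S_{\Lambda^\sharp}$ given by division by $\varpi$. Here $S_{\Lambda^\sharp}$ is formed with $n-h$ in place of $h$.
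\end{proposition}

The remaining assertions of the main theorem of \cite[\S7.6]{HZ} decompose the cycles and their intersections into Deligne--Lusztig varieties. They are stated and proved as Theorem \ref{thm:strata}.

\subsubsection{Method of proof and outline}
The existence of $\cN_L$ is presupposed by the statements, and we take it from the literature, as \cite{HZ} does. We use only two features of the construction: $\cN_L$ is closed in a Rapoport--Zink space of $p$-divisible groups, and its $k$-points form an affine Deligne--Lusztig set. No lemma of \cite{HZ} is used without proof, and the cases treated in \cite{HP} and \cite{Oki} are not assumed. The argument is simpler in four places.

\begin{enumerate}
\item The isomorphisms of Theorem \ref{thm:2} come from Proposition \ref{prop:key}, which needs only Grothendieck--Messing theory over $k[\eps]$. We apply it twice to the graph of the bijection on points, once for each projection. This replaces the study of local models, Kottwitz--Rapoport strata, versal displays and tangent spaces in \cite[\S\S5.1, 6.2, 7.4, 7.5]{HZ}.
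\item The covering statement comes from two applications of the two-line Lemma \ref{lem:dich}. This replaces the inductions and the four cases of \cite[\S4.3]{HZ}.
\item The admissible set is determined by noting that the distance between lattices is the $\ell^1$-distance in an apartment. We need neither the classification of quadratic spaces nor a division into Dynkin types.
\item Normality and dimension of $S_\Lambda$ are read off from its local structure: it is smooth away from finitely many points, where it looks like the cone of matrices of rank at most one. We need neither the general normality theorem for Schubert varieties nor length computations in Weyl groups.
\end{enumerate}

Several ingredients are not new. Special lattices, and their recovery from Dieudonn\'e modules through the Clifford algebra, come from \cite{HP} and \cite{HZ}. The proofs of Proposition \ref{prop:dual} and Lemma \ref{lem:cliff}(1) are those of \cite{HZ}, and so is the plan of combining differentials with normality and Zariski's main theorem. Other borrowed ideas are credited where they occur.

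In \S2 we collect facts on vertex lattices. In \S3 we describe the admissible set, and in \S4 we deduce the results on special lattices. The varieties $S_\Lambda$ are studied in \S5. In \S6 we recall the Rapoport--Zink space and the Dieudonn\'e theory that we need. The theorems are proved in \S7.

\section{Background on vertex lattices and spinor similitudes}

\subsection{Vertex lattices}
\subsubsection{}\label{sss:vertex}
We write $(x,y)=q(x+y)-q(x)-q(y)$, and call a lattice \emph{integral} if it is contained in its dual. As $p$ is odd, every lattice has an orthogonal basis. For a vertex lattice of type $t$, the form $q$ has valuation $1$ on $t$ of the basis vectors and valuation $0$ on the others. Hence the parity of $t$ depends only on the ambient space. All units of $W$ are squares, so two vertex lattices of the same type in $V_K$ are isometric. They are even conjugate under $\SO(V_K)$, since each is preserved by a reflection.

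If $\Lambda$ is a vertex lattice, then $M\mapsto M/\Lambda$ is a bijection from the integral lattices containing $\Lambda$ to the totally isotropic subspaces of $(\Lambda^\vee/\Lambda,pq)$. Each such $M$ is a vertex lattice, since $pM^\vee\subset p\Lambda^\vee\subset M$. Its type is $t_\Lambda-2\dim M/\Lambda$.

For lattices $M,N\subset V_K$, let $d(M,N)$ be the length of $(M+N)/M$. Then $d(M^\vee,N^\vee)=d(N,M)$. If $M$ and $N$ are vertex lattices of the same type, they have the same volume, so $d(M,N)=d(N,M)$.

\begin{lemma}\label{lem:chain}
Any two vertex lattices $\Lambda,\Lambda'$ in a quadratic space over $\Q_p$ are joined by a finite sequence of vertex lattices in which consecutive terms are nested.
\end{lemma}

\begin{proof}
This is a variant of Kneser's neighbour construction \cite{Kn}. We use induction on $[\Lambda':\Lambda\cap\Lambda']$. If $\Lambda'\not\subset\Lambda$, choose $x\in\Lambda'\setminus\Lambda$ with $px\in\Lambda$. The form $p(\ ,\ )$ is integral on $\Lambda^\vee+\Z_px$, so the dual $\Lambda_1\subset\Lambda$ of this lattice is a vertex lattice. It contains $\Lambda\cap\Lambda'$. The lattice $\Lambda_2=\Lambda_1+\Z_px$ is integral, hence a vertex lattice, and $\Lambda_2\cap\Lambda'\supsetneq\Lambda\cap\Lambda'$.
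\end{proof}

\subsection{Spinor similitudes}
\subsubsection{}
The group $G$ lies in the even Clifford algebra of $V$ and acts on $V$ by $g\bullet v=gvg^{-1}$. The map $G(K)\to\SO(V_K)$ is onto, with kernel $K^\times$. Let $\eta(g)=g^*g$ be the spinor similitude and put $\kappa=-\ord_p\circ\,\eta:G(K)\to\Z$. Up to sign this is the Kottwitz homomorphism. By \cite{HR}, the parahoric subgroup of $G(K)$ attached to $L$ is
\begin{equation}\label{eq:K}
\cK=\{g\in G(K): g\bullet L_W=L_W,\ \kappa(g)=0\}.
\end{equation}
For isotropic $e,f\in V_K$ with $(e,f)=1$, put $\mu_{e,f}(z)=ef+z^{-1}fe$. This cocharacter multiplies $e$ by $z$ and $f$ by $z^{-1}$, and fixes their orthogonal complement. We have $\kappa(\mu_{e,f}(p))=1$. The cocharacter $\mu$ is one of the $\mu_{e,f}$.

\subsubsection{}
Put $\cL_\ell=\{g\bullet L_W:\kappa(g)=\ell\}$. Since $\kappa(p)=-2$, this set depends only on the parity of $\ell$. By \S\ref{sss:vertex}, $\cL_0\cup\cL_1$ is the set of all vertex lattices of type $h$ in $V_K$.

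\begin{lemma}\label{lem:parity}
If $0<h<n$, then $\cL_0=\cL_1$. If $h\in\{0,n\}$, then $\cL_0\cap\cL_1=\emptyset$.
\end{lemma}

\begin{proof}
In the first case, an orthogonal basis of $L$ contains vectors $u,u'$ with $\ord_p(q(u)q(u'))=1$. Then $uu'\in G(\Q_p)$ preserves $L$ and $\kappa(uu')=-1$. In the second case, $L$ is self-dual after scaling $q$, which does not change $G$ or $\eta$. Then $\cK=\GSpin(L)(W)$ surjects onto $\SO(L)(W)$. So the stabilizer of $L_W$ is $p^\Z\cK$, on which $\kappa$ is even.
\end{proof}

\section{Relative positions and the admissible set}

\subsection{The standard apartment}
\subsubsection{}
Write $V_K$ as the orthogonal sum of an anisotropic space $V_\an$ and hyperbolic planes with standard bases $e_i,f_i$ for $1\le i\le r$. Let $L_\an=\{v\in V_\an:q(v)\in W\}$. For $y\in(\frac12\Z)^r$ put
\[
L(y)=L_\an\oplus\bigoplus_i\big(p^{\lceil y_i\rceil}We_i\oplus p^{-\lfloor y_i\rfloor}Wf_i\big).
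\]
This is a vertex lattice of type $t_{L_\an}+2\,\#\{i:y_i\notin\Z\}$. By pairing off vectors in an orthogonal basis of $L_W$, we can arrange that $L_W=L(x)$ for some $x$.

We use the following standard description of the apartment \cite{Tits,BT,HR}. It is $\R^r$, with basis $\epsilon_1,\dots,\epsilon_r$. The Iwahori--Weyl group $\tW$ acts by signed permutations composed with integral translations, and $\dot w\bullet L(y)=L(wy)$ for any lift $\dot w$ of $w$. The hyperplanes $y_i\pm y_j=c$, for $i\ne j$ and $c\in\Z$, are among the walls. The affine Weyl group is the kernel of $\kappa$ on $\tW$, and $G(K)=\cK\tW\cK$.

Let $|\cdot|$ be the $\ell^1$-norm on $\R^r$. Then $\tW$ acts by isometries, and
\begin{equation}\label{eq:l1}
d(L(x),L(y))=|y-x|\qquad\text{for }y\in\tW x .
\end{equation}
Indeed, $d$ is symmetric here, so twice the left side is $\sum_i\big(|\lceil y_i\rceil-\lceil x_i\rceil|+|\lfloor y_i\rfloor-\lfloor x_i\rfloor|\big)$. This equals $2|y-x|$, because $\lceil a\rceil+\lfloor a\rfloor=2a$ on $\frac12\Z$.

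\subsection{The admissible set}
\subsubsection{}
Fix an alcove $\fa$ whose closure contains $x$. The Bruhat order on $\tW$ is generated by the relations $sw<w$, where $s$ is the reflection in a wall that separates $\fa$ from $w\fa$. The Weyl conjugates of $\mu$ give the classes of $\mu_{e_i,f_i}(p)$ and $\mu_{f_i,e_i}(p)$ in $\tW$. These act as the translations by $\lambda=\pm\epsilon_i$, and we denote them by $t^\lambda$. By definition, $\Adm(\mu)$ consists of the $w$ such that $w\le t^\lambda$ for one of these $\lambda$.

\begin{proposition}\label{prop:adm}
We have $\cK\Adm(\mu)\cK=\{g\in G(K):\kappa(g)=1,\ d(L_W,g\bullet L_W)\le1\}$.
\end{proposition}

\begin{proof}
Both sides are unions of double cosets of $\cK$. The inclusion $\subset$ is the implication ``admissible implies permissible'' of Kottwitz--Rapoport \cite{KR}, and is seen as follows. If $sw<w$, the segment from $x$ to $wx$ meets the wall of $s$ in a point $z$. Hence
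\[
|swx-x|\le|swx-z|+|z-x|=|wx-z|+|z-x|=|wx-x| .
\]
So $w\le t^\lambda$ implies $|wx-x|\le1$ and $\kappa(w)=1$, and \eqref{eq:l1} applies.

Conversely, let $\kappa(w)=1$ and suppose that $y=wx$ satisfies $|y-x|\le1$. If $y=x$, choose $u$ in the affine Weyl group with $ux=x$ and $uw\fa=\fa$. Then $\dot u\in\cK$. Moreover $uw$ is the element of length zero with $\kappa=1$, which is admissible.

If $y\neq x$, it suffices by \eqref{eq:K} to find $w'\in\Adm(\mu)$ with $w'x=y$. The points $x$ and $y$ have equally many non-integral coordinates, which leaves two possibilities. The first is $y-x=\lambda=\pm\epsilon_i$, and then we take $w'=t^\lambda$. The second is $y-x=\frac12(\lambda+\lambda')$, where $\lambda=\pm\epsilon_i$, $\lambda'=\pm\epsilon_j$, and exactly one of $x_i,x_j$ is an integer. Then $c=\langle\lambda-\lambda',x\rangle+\frac12$ is an integer, and the wall $\langle\lambda-\lambda',\cdot\rangle=c$ strictly separates $x$ from $x+\lambda$. Its reflection $s$ satisfies $st^\lambda<t^\lambda$ and $st^\lambda x=y$.
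\end{proof}

\section{Affine Deligne--Lusztig sets and special lattices}

\subsection{Points as lattices}
\subsubsection{}
The set in Proposition \ref{prop:adm} is $\sigma$-stable, so there is no need to distinguish $\mu$ from $\mu^\sigma$. The affine Deligne--Lusztig set is
\[
X(\mu,b)=\{g\in G(K)/\cK: g^{-1}b\sigma(g)\in\cK\Adm(\mu)\cK\}.
\]
Since $[b]\in B(G,\mu)$, we have $\kappa(b)=1$, and therefore $\Phi\cL_\ell=\cL_{\ell+1}$. In particular, if $h\in\{0,n\}$, Lemma \ref{lem:parity} shows that no vertex lattice of type $h$ is $\Phi$-stable.

\begin{proposition}\label{prop:points}
The map $g\mapsto\Phi^{-1}(g\bullet L_W)$ is a bijection from $\{g\in X(\mu,b):\kappa(g)=\ell\}$ to the set of special lattices in $\cL_{\ell+1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, this formula gives a bijection from $\kappa^{-1}(\ell)/\cK$ to $\cL_{\ell+1}$. We always have $\kappa(g^{-1}b\sigma(g))=1$. So by Proposition \ref{prop:adm}, $g$ lies in $X(\mu,b)$ if and only if $d(g\bullet L_W,\Phi(g\bullet L_W))\le1$.
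\end{proof}

\subsection{The crucial lemma}
\subsubsection{}
Since $b$ is basic, $(V_K,\Phi)$ has slope zero, so $V_K=\bV\otimes_{\Q_p}K$. Call a lattice $N\subset V_K$ \emph{stable} if $\Phi N\subset N$. As $\Phi$ preserves volumes, this means $\Phi N=N$, or equivalently $N=\Lambda_W$ for a lattice $\Lambda\subset\bV$. The dual of a stable lattice is stable.

\begin{lemma}\label{lem:dich}
If $d(P,\Phi P)\le1$ and $N$ is stable, then $P\cap N$ or $P+N$ is stable.
\end{lemma}

\begin{proof}
If $\Phi P\cap N\subset P$, then $P\cap N$ is stable. Otherwise an element of $\Phi P\cap N$ generates $(P+\Phi P)/P$, so $\Phi P\subset P+N$.
\end{proof}

\begin{proposition}\label{prop:crucial}
For every special lattice $M$ there is a vertex lattice $\Lambda\subset\bV$ such that $M\subset\Lambda_W$ or $\Lambda_W\subset M$.
\end{proposition}

\begin{proof}
Let $N$ be the smallest stable lattice containing $M$. As in \cite[\S4.3]{HZ}, the first goal is to show that $pN\subset M$. Apply Lemma \ref{lem:dich} to $M$ and $pN$. If $M+pN$ is stable, it equals $N$, and $M=N$ by Nakayama's lemma. If $M\cap pN$ is stable, it contains $pN$, because it contains $pM$. In both cases $pN\subset M$.

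Now apply the lemma to $M^\vee$ and $N$. If $M^\vee\cap N$ is stable, it contains $N$, because it contains $M$. Dualizing gives $M\subset N^\vee$, and hence $N\subset N^\vee$. By \S\ref{sss:vertex} we can take $\Lambda_W=N$.

Otherwise $N'=M^\vee+N$ is stable, and $pN'\subset M$. The stable lattice $(pN')^\vee$ then contains $M^\vee\supset M$, hence $N$, hence $N'$. So $pN'\subset N'^\vee\subset M\subset N'$, and we can take $\Lambda_W=N'^\vee$.
\end{proof}

\section{Deligne--Lusztig varieties}

All subvarieties carry their reduced structure. We use freely that, on a reduced $k$-scheme of finite type, a map of vector bundles of constant rank has subbundles as kernel and image.

\subsection{Liftable varieties}
\subsubsection{}
By a \emph{flat $p$-adic algebra} we mean a $W$-algebra which is $p$-adically complete and $p$-torsion free. Homomorphisms are $W$-linear, and $\eps^2=0$.

\begin{definition}
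A reduced $k$-scheme of finite type is \emph{liftable} if it is covered by open subschemes $\Spec A/p$, where $A$ is a flat $p$-adic algebra such that every homomorphism $A\to k[\eps]$ lifts to a homomorphism $A\to W[\eps]$.
\end{definition}

For such an $A$, every $k$-point of $A$ lifts to a $W$-point.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item A scheme of finite type which is \'etale over a liftable scheme is liftable. Smooth varieties are liftable.
\item For $h,m\ge1$, the cone $\cC$ of $h\times m$ matrices of rank at most one is irreducible, normal and liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An \'etale $A/p$-algebra lifts to a compatible system of \'etale $A/p^j$-algebras, whose limit $A'$ is a flat $p$-adic algebra. Given $A'\to k[\eps]$, lift its restriction to a map $A\to W[\eps]$, and extend this to $A'$ by \'etaleness modulo each $p^j$. The second assertion follows because affine space is liftable.

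(2) Over $W$, as over $k$, the quotient of the polynomial ring in the matrix entries by the $2\times2$ minors is the Segre ring, generated by the monomials $v_iu_j$ in a polynomial ring. Thus it is free over $W$. Its reduction is the normal domain $k[u,v]^{\mathbb G_m}$, where $u$ and $v$ have opposite weights. Let $A$ be its $p$-adic completion. Away from the origin the cone is smooth over $W$, so $k[\eps]$-points lift. A $k[\eps]$-point at the origin is a matrix $\eps B$, and for any lift $\widetilde B$ of $B$ the $2\times 2$ minors of $\eps\widetilde B$ vanish.
\end{proof}

\subsection{The variety $S_\Lambda$}
\subsubsection{}\label{sss:H}
Fix $\Lambda\in\cV^{\ge h}$, of type $2m+h$. Put $\Omega=\Lambda_W^\vee/\Lambda_W$ and $H=\SO(\Omega)$, and let $\OGr$ be the variety of totally isotropic $m$-dimensional subspaces of $\Omega$. These objects are defined over $\F_p$, and we also write $\Phi$ for the resulting Frobenius $k$-morphisms. They are bijective and have zero differential. By \S\ref{sss:vertex}, the points of $\OGr$ are the vertex lattices of type $h$ containing $\Lambda_W$, and the points of $S_\Lambda$ are the special ones. If $m=0$, then $S_\Lambda$ is a point. We assume $m\ge1$ in the rest of this subsection.

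Choose an orthogonal decomposition $\Lambda^\vee=\Lambda^0\oplus\Lambda^1$ in which $(\Lambda^0,q)$ and $(\Lambda^1,pq)$ are self-dual. Let
\[
\cH=\Spin(\Lambda^1_W,pq).
\]
This is a smooth affine group scheme over $W$. Scaling a form does not change its spin group, so $\cH_K\subset\Spin(V_K)\subset G_K$. The group $\cH(W)$ is bounded, lies in $\ker\kappa$, preserves $\Lambda_W$, and surjects onto $H(k)$. Hence it acts transitively on the $k$-points of each connected component of $\OGr$.

If $h>0$, then $\OGr$ is connected. If $h=0$, it has two components, each contained in $\cL_0$ or in $\cL_1$. Since $\Phi$ exchanges $\cL_0$ and $\cL_1$, there is one component of each kind, and $\Phi$ exchanges them. In all cases $S_\Lambda^{(\ell)}$ is the part of $S_\Lambda$ lying in $\cL_{\ell+1}$.

\subsubsection{}
For a parabolic subgroup $P\subset H$ and $w\in H$, the associated Deligne--Lusztig variety is
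\[
X_P(w)=\{gP\in H/P:g^{-1}\Phi(g)\in Pw\Phi(P)\}.
\]
It is nonempty by Lang's theorem. If $P$ is the stabilizer of a flag $\sF$, then $X_P(w)$ consists of the flags $\sF'$ such that $(\sF',\Phi\sF')$ is $H$-conjugate to $(\sF,w\Phi\sF)$. We use the criterion of Bonnaf\'e--Rouquier \cite[Theorem 1]{BR}: \emph{$X_P(1)$ is irreducible if and only if $P$ lies in no proper $\Phi$-stable parabolic subgroup.}

Let $S_\Lambda^\heartsuit\subset S_\Lambda$ be the open subset where $\sV+\Phi\sV$ is not totally isotropic.

\begin{theorem}\label{thm:S}
The scheme $S_\Lambda^{(\ell)}$ is normal, liftable, and irreducible of dimension $m+h-1$. Its intersection with $S_\Lambda^\heartsuit$ is dense and is a Deligne--Lusztig variety.
\end{theorem}

\begin{proof}
We first study a Schubert variety. Fix $\sU_0\in\OGr(k)$ and let
\[
\Sigma(\sU_0)=\{\sU\in\OGr:\dim(\sU\cap\sU_0)\ge m-1\},
\]
with the point $\sU_0$ removed if $h=0$. A point $\sU\ne\sU_0$ amounts to a hyperplane $\sA=\sU\cap\sU_0$ of $\sU_0$ and an isotropic line in $\sA^\perp/\sA$ other than $\sU_0/\sA$. So $\Sigma(\sU_0)\setminus\{\sU_0\}$ is open in a bundle of smooth $h$-dimensional quadrics over $\mathbb P^{m-1}$. It is therefore smooth of pure dimension $m+h-1$. The locus where $\sU+\sU_0$ is not totally isotropic is dense in each fibre.

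Suppose $h>0$. Write $\Omega=\sU_0\oplus k^h\oplus\sU_0^*$, where $\sU_0^*$ is totally isotropic and dual to $\sU_0$, and $k^h$ is orthogonal to both and has the standard bilinear form. The subspaces near $\sU_0$ are the graphs of the maps $(B,Y):\sU_0\to k^h\oplus\sU_0^*$. Such a graph lies in $\Sigma(\sU_0)$ if and only if
\[
Y+Y^{\mathsf t}+B^{\mathsf t}B=0\qquad\text{and}\qquad\operatorname{rank}\begin{pmatrix}B\\ Y\end{pmatrix}\le1 .
\]
These conditions make $Y+\frac12B^{\mathsf t}B$ alternating of rank at most one, hence zero. So they are equivalent to $B\in\cC$ and $Y=-\frac12B^{\mathsf t}B$, and $\sU_0$ has a neighbourhood isomorphic to $\cC$. By Lemma \ref{lem:lift}, $\Sigma(\sU_0)$ is normal and liftable of pure dimension $m+h-1$, for every $h$.

We pass to $S_\Lambda$ by the usual Lang map argument (cf.\ \cite{DL} and \cite[\S5]{GY}). Let $\sV_0\in S_\Lambda(k)$. On a big cell $U\ni\sV_0$ of $\OGr$ there is a morphism $s:U\to H$ with $s(\sV)\sV_0=\sV$. The morphism
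\[
e:U\to\OGr,\qquad e(\sV)=\Phi(s(\sV))^{-1}\sV,
\]
is \'etale because $d\Phi=0$. The pair $(\sV,\Phi\sV)$ is $H$-conjugate to $(e(\sV),\Phi\sV_0)$, so $S_\Lambda\cap U=e^{-1}(\Sigma(\Phi\sV_0))$. Hence $S_\Lambda$ is normal and liftable of pure dimension $m+h-1$, and $S_\Lambda^\heartsuit$ is dense in it.

By Witt's theorem, the pairs in $\OGr\times\OGr$ whose sum has dimension $m+1$ and is not totally isotropic form one $\mathrm O(\Omega)$-orbit. If $h>0$, such a pair is fixed by a reflection, so they form one $H$-orbit. If $h=0$, there is one $H$-orbit for each choice of the component containing the first member, and the second member lies in the other component. Thus $S_\Lambda^\heartsuit\cap S_\Lambda^{(\ell)}$ is a Deligne--Lusztig variety. It equals $X_P(1)$, where $P$ is the stabilizer of any of its points $\sV_0$.

A proper parabolic subgroup containing $P$ is the stabilizer of a unique totally isotropic subspace. This subspace is $\sV_0$ or, if $h=2$, possibly a Lagrangian containing $\sV_0$. It cannot be $\Phi$-stable, for then it would contain $\sV_0+\Phi\sV_0$. Hence $X_P(1)$ is irreducible.
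\end{proof}

\subsection{Decomposition into Deligne--Lusztig varieties}
\subsubsection{}
We use the flags generated by Frobenius, as in \cite{Vo}, \cite{RTW} and \cite{HZ}. For $\sV\in S_\Lambda(k)$ put $\sF_m=\sV$ and
\begin{equation}\label{eq:flag}
\sF_{i-1}=\sF_i\cap\Phi\sF_i\quad(i\le m),\qquad\sF_{i+1}=\sF_i+\Phi\sF_i\quad(i\ge m).
\end{equation}
If $i\le m$ and $\sF_{i-1}$ is a hyperplane of $\sF_i$, then $\sF_{i-1}$ and $\Phi\sF_{i-1}$ are hyperplanes of $\Phi\sF_i$. So the descending chain drops by one dimension at a time until it reaches the largest $\Phi$-stable subspace $\sV^-\subset\sV$. Dually, the ascending chain grows by one dimension at a time until it reaches the smallest $\Phi$-stable subspace $\sV^+\supset\sV$. Let $S_\Lambda^\circ$ be the open subset where $\sV^-=0$, and put $S_\Lambda^{\circ\heartsuit}=S_\Lambda^\circ\cap S_\Lambda^\heartsuit$ and $S_\Lambda^{\circ\dagger}=S_\Lambda^\circ\setminus S_\Lambda^\heartsuit$.

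Write $[v_1,\dots,v_j]$ for the flag whose $i$-th member is spanned by $v_1,\dots,v_i$. Choose a maximal system of mutually orthogonal hyperbolic pairs $e_i,f_i$ in $\Omega$ which are fixed by $\Phi$, except that $\Phi$ exchanges the last pair when $\Lambda^\vee/\Lambda$ is non-split of even dimension. Suppose $m\ge1$, and let $P_\Lambda$ be the stabilizer of $[e_1,\dots,e_m]$. Consider Weyl group elements $w$ such that
\[
w\,\Phi[e_1,\dots,e_m]=[u,e_1,\dots,e_{m-1}].
\]
The variety $X_{P_\Lambda}(w)$ depends only on $u$. Write $w=w_\Lambda$ if $u=f_m$, and $w=w'_\Lambda$ if $u=e_{m+1}$. For $h=0$ put $w_\Lambda^+=w_\Lambda$, and for $h=2$ put $w_\Lambda'^+=w'_\Lambda$. Let $w_\Lambda^-$ and $w_\Lambda'^-$ be their conjugates by the reflection that exchanges the last hyperbolic pair. These represent the double cosets with the same names in \cite[\S5.2]{HZ}.

\begin{proposition}\label{prop:open}
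For $m\ge1$ we have
\[
S_\Lambda^{\circ\heartsuit}\cong\begin{cases}X_{P_\Lambda}(w_\Lambda^+)\sqcup X_{P_\Lambda}(w_\Lambda^-)&h=0,\\ X_{P_\Lambda}(w_\Lambda)&h>0,\end{cases}
\qquad
S_\Lambda^{\circ\dagger}\cong\begin{cases}\emptyset&h\le1,\\ X_{P_\Lambda}(w_\Lambda'^+)\sqcup X_{P_\Lambda}(w_\Lambda'^-)&h=2,\\ X_{P_\Lambda}(w'_\Lambda)&h>2.\end{cases}
\]
\end{proposition}

\begin{proof}
The map $\sV\mapsto(\sF_1,\dots,\sF_m)$ is an isomorphism from $S_\Lambda^\circ$ onto the variety of totally isotropic flags with $\dim\sF_i=i$ and $\sF_{i-1}=\sF_i\cap\Phi\sF_i$ for $1\le i\le m$. Each of the listed relative positions implies these equations.

Conversely, given such a flag, let $v$ span $\sF_1$ and put $v_i=\Phi^{1-i}v$. Since $\sF_i=\sF_{i-1}+\Phi^{-1}\sF_{i-1}$ for $i\ge2$, we have
\[
\sF=[v_1,\dots,v_m],\qquad\Phi\sF=[v_0,\dots,v_{m-1}].
\]
The vectors $v_0,\dots,v_m$ are independent, and all their pairings vanish except possibly $(v_0,v_m)$. Rescale $v_0$ and apply Witt's theorem. We get an isometry taking $(v_0,v_1,\dots,v_m)$ to $(u,e_1,\dots,e_m)$, where $u=f_m$ on $S_\Lambda^{\circ\heartsuit}$ and $u=e_{m+1}$ on $S_\Lambda^{\circ\dagger}$. The second case requires $h\ge2$.

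The determinant of the isometry can be corrected by a reflection fixing $u,e_1,\dots,e_m$, unless $h=0$ in the first case or $h=2$ in the second. In those cases we use the reflection exchanging the last hyperbolic pair. The two resulting positions are distinguished by the family of the Lagrangian $\sV$, respectively $\sV+\Phi\sV$.
\end{proof}

\subsubsection{}
Call a pair of vertex lattices $\Lambda_1\subset\Lambda_2$ in $\bV$ \emph{relevant} if $t_{\Lambda_1}>h>t_{\Lambda_2}$, or if $\Lambda_1=\Lambda_2$ has type $h$. In the second case let $X_{\Lambda_1,\Lambda_2}$ be a point. In the first case put $a=\frac12(t_{\Lambda_1}-h)$ and $c=\frac12(h-t_{\Lambda_2})$. Let $X_{\Lambda_1,\Lambda_2}$ be the Deligne--Lusztig variety of complete flags in the $(a+c)$-dimensional space $\Lambda_{2,W}/\Lambda_{1,W}$ for the Coxeter element
\[
w_{\Lambda_1,\Lambda_2}=(s_as_{a+1}\cdots s_{a+c-1})(s_{a-1}\cdots s_1),\qquad s_i=(i,\,i+1).
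\]
For $\Lambda\subset\Lambda'\in\cV^{\le h}$, let $S_{\Lambda',\Lambda}\subset S_\Lambda$ be the closed subvariety where $\sV\subset\Lambda'_W/\Lambda_W$.

\begin{proposition}\label{prop:linear}
The variety $S_{\Lambda',\Lambda}$ is a disjoint union of locally closed subvarieties isomorphic to the $X_{\Lambda_1,\Lambda_2}$, indexed by the relevant pairs with $\Lambda\subset\Lambda_1\subset\Lambda_2\subset\Lambda'$.
\end{proposition}

\begin{proof}
Partition $S_{\Lambda',\Lambda}$ according to $\sV^-=\Lambda_{1,W}/\Lambda_W$ and $\sV^+=\Lambda_{2,W}/\Lambda_W$. The pairs that occur are relevant, and the parts with $\Lambda_1=\Lambda_2$ are points. On any other part, \eqref{eq:flag} gives a complete flag $\sF$ in $\sV^+/\sV^-$. With $v_i$ as in the previous proof,
\[
\sF=[v_1,\dots,v_a,v_0,v_{-1},\dots,v_{1-c}],\qquad
\Phi\sF=[v_0,v_1,\dots,v_{a-1},v_{-1},\dots,v_{1-c},v_a].
\]
This is the relative position $w_{\Lambda_1,\Lambda_2}$. Conversely, a flag in this position is recovered from its $a$-th member by \eqref{eq:flag}. So taking that member is an inverse morphism.
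\end{proof}

\section{GSpin Rapoport--Zink spaces}

\subsection{The formal scheme and its special cycles}\label{ss:RZ}
\subsubsection{}
We use the Hodge embedding of \cite{HZ}. Let $E=\Q_{p^2}(\varpi)$ and
\[
\tL=\Z_{p^2}\otimes_{\Z_p}(L\oplus\varpi L^\vee)\subset V_E .
\]
If $u_1,\dots,u_n$ is an orthogonal basis of $L$, the vectors $\tilde u_i=\varpi^{-\ord_pq(u_i)}u_i$ form an orthogonal $O_E$-basis of $\tL$, and the $q(\tilde u_i)$ are units. Let $C$ be the Clifford algebra of $\tL$ over $O_E$, and let $D=\mathrm{Hom}_{\Z_p}(C,\Z_p)$. The subscripts $W$ and $K$ denote base change from $\Z_p$. Elements $g\in G$ and $v\in V_E$ act on $D[1/p]$ by the transposes of left multiplication by $g^{-1}$ and by $v$. Then $g\circ v\circ g^{-1}=g\bullet v$.

The representative $b$ is chosen so that $(D_W,F=b\sigma)$ is the contravariant Dieudonn\'e module of a principally polarized $p$-divisible group $\bX$ over $k$. Let $\RZ$ be the formal scheme of pairs $(\sX,\rho)$, where $\sX$ is a $p$-divisible group and $\rho$ is a quasi-isogeny from $\bX$ to $\sX$ modulo $p$ \cite[Theorem 2.16]{RZ}. It is locally formally of finite type over $W$. For each $a$, the locus in its special fibre where $p^a\rho$ and $p^a\rho^{-1}$ are isogenies is a projective $k$-scheme \cite[2.22]{RZ}. A point $y\in\RZ(k)$ is determined by its Dieudonn\'e lattice $\bD_y\subset D_K$.

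\subsubsection{}
The space $\cN_L$ is obtained by the construction of Hamacher--Kim \cite[\S5]{HK} from the integral model \cite{KP,KPZ} of a GSpin Shimura variety; see \cite[\S4]{OkiNotes} and \cite[\S6.2]{HZ} for accounts. We need the following two outputs of this construction.
\begin{itemize}
\item[(N1)] $\cN_L$ is a closed formal subscheme of $\RZ$.
\item[(N2)] The relation $\bD_y=gD_W$ defines a bijection between $\cN_L(k)$ and $X(\mu,b)$.
\end{itemize}
Property (N2) is \cite[Proposition 5.10]{HK}, whose hypothesis holds for basic $b$ by \cite[Propositions 6.5 and 7.8]{Zhou}. The open and closed part $\cN_L^{(\ell)}$ is the locus where $\rho$ scales the polarization by an element of valuation $\ell$. Since $G$ scales the polarization form on $D_K$ by $\eta^{-1}$, its points are those with $\kappa(g)=\ell$.

The space $\bV\otimes_{\Q_p}E$ commutes with $F$, so it consists of quasi-endomorphisms of $\bX$. For a lattice $\bL\subset\bV$, the cycle $\cZ(\bL)$ is the closed formal subscheme of $\cN_L$ where $\rho x\rho^{-1}$ lifts to an endomorphism of $\sX$ for all $x\in\bL$. The cycle $\cY(\bL)$ is defined in the same way, with $\varpi x$ in place of $x$.

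\subsubsection{}
For $M\in\cL_\ell$, choose $g$ with $g\bullet L_W=M$ and $\kappa(g)=\ell$, and put $D(M,\ell)=gD_W$. This is well defined because $\cK$ preserves $D_W$. Clearly
\begin{equation}\label{eq:equiv}
D(\gamma\bullet M,\ell)=\gamma D(M,\ell)\qquad\text{if }\kappa(\gamma)=0 .
\end{equation}
For $y\in\cN_L^{(\ell)}(k)$, let $M_y$ be the special lattice given by (N2) and Proposition \ref{prop:points}. Thus $\bD_y=D(\Phi M_y,\ell)$.

\begin{lemma}\label{lem:cliff}
Let $M\in\cL_\ell$.
\begin{enumerate}
\item A vector $x\in V_K$ preserves $D(M,\ell)$ if and only if $x\in M$. The element $\varpi x$ preserves $D(M,\ell)$ if and only if $x\in M^\vee$.
\item An element $\xi\in\Lie\Spin(V_K)$ preserves $D(M,\ell)$ if and only if it preserves $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating, we may assume that $M=L_W$ and $D(M,\ell)=D_W$. The transpose of left multiplication by $a\in C_K$ preserves $D_W$ if and only if $a\in C_W$. Part (1) follows because $C\cap V_E=\tL$.

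For (2), the Lie algebra is spanned by the $u_iu_j$ with $i<j$, and it acts on $V_K$ by commutators. Write $\xi=\sum_{i<j}a_{ij}\tilde u_i\tilde u_j$ with $a_{ij}\in E\otimes_{\Q_p}K$. In the basis $(\tilde u_i)$, the matrix of $[\xi,\cdot\,]$ has zero diagonal and off-diagonal entries $2q(\tilde u_j)a_{ij}$ and $-2q(\tilde u_i)a_{ij}$. So $\xi\in C_W$ if and only if $\xi$ preserves $\tL_W$, that is, both $L_W$ and $L_W^\vee$. A skew-adjoint operator that preserves $L_W$ also preserves $L_W^\vee$.
\end{proof}

\subsubsection{Duality}\label{sss:dual}
Consider $V^\sharp=\varpi V\subset V_E$ and its vertex lattice $L^\sharp=\varpi L^\vee$. Inside $C[1/p]$, the even Clifford algebras of $V$ and $V^\sharp$ coincide, and so $\GSpin(V^\sharp)=G$. The character $\eta$, the class of $\mu$ and the group $\cK$ are the same for $L$ and $L^\sharp$. Moreover $\varpi(L^\sharp)^\vee=L$, so $\tL$, $C$ and $D$ are the same as well. Hence the Shimura datum, symplectic embedding and base point used to construct $\cN_L$ also serve for $L^\sharp$. With this choice, as in \cite{HZ}, we have $\cN_L=\cN_{L^\sharp}$ inside $\RZ$. By definition $\cY(\bL)=\cZ(\varpi\bL)$.

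The special lattice of a point $y$ with respect to $L^\sharp$ is $\varpi M_y^\vee$. For $\Lambda\in\cV^{\le h}$, division by $\varpi$ is an isometry
\[
(\Lambda/p\Lambda^\vee,q)\cong((\Lambda^\sharp)^\vee/\Lambda^\sharp,pq).
\]
It identifies $R_\Lambda$ with $S_{\Lambda^\sharp}$, and takes $pM_y^\vee/p\Lambda_W^\vee$ to $\varpi M_y^\vee/\Lambda_W^\sharp$. We let $R_\Lambda^{(\ell)}$ correspond to $S_{\Lambda^\sharp}^{(\ell)}$. In this way every assertion about $\cY$-cycles for $L$ becomes one about $\cZ$-cycles for $L^\sharp$.

\subsection{Dieudonn\'e lattices in families}
\subsubsection{}
Let $A$ be a flat $p$-adic algebra and $y=(\sX,\rho)\in\RZ(A/p)$. Evaluating the Dieudonn\'e crystal \cite{BBM} of $\sX$ on $A$ gives a finite projective $A$-module $\bD(\sX)(A)$. Through $\rho$ we regard it as a submodule of $D\otimes_{\Z_p}A[1/p]$. Let
\[
\bD^1(y,A)\subset D\otimes_{\Z_p}A[1/p]
\]
be the preimage in $\bD(\sX)(A)$ of the Hodge filtration of $\bD(\sX)(A/p)$. No lift of Frobenius to $A$ is involved.

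\begin{lemma}\label{lem:GM}
\begin{enumerate}
\item Let $\phi:A\to A'$ be a homomorphism of flat $p$-adic algebras, and let $y'\in\RZ(A'/p)$ be the image of $y$. Then $\bD^1(y',A')$ is generated over $A'$ by $\phi(\bD^1(y,A))$.
\item For $y\in\cN_L^{(\ell)}(k)$ we have $\bD^1(y,W)=pF^{-1}\bD_y=D(M_y,\ell+1)$.
\item A tangent vector $u\in\RZ(k[\eps])$ at $y\in\RZ(k)$ is zero if and only if
\[
\bD^1(u,W[\eps])=\bD^1(y,W)\otimes_WW[\eps].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The crystal and its Hodge filtration commute with base change.

(2) Over $k$, the Hodge filtration is the kernel of $F$ modulo $p$. This gives the first equality. If $\bD_y=gD_W$, then $pF^{-1}\bD_y=g'D_W$ for $g'=p^{-1}\sigma^{-1}(b^{-1}g)\in G(K)$, since the central element $p^{-1}$ acts on $D_K$ as $p$. We have $g'\bullet L_W=M_y$ and $\kappa(g')=\ell+1$.

(3) The ideal $(p,\eps)\subset W[\eps]$ has divided powers extending those on $(p)$. So the crystal property gives $\bD(\sX_u)(W[\eps])=\bD_y\otimes_WW[\eps]$. This identification is functorial in the $p$-divisible group, hence compatible with $\rho$. The stated equality therefore says that the Hodge filtration of $\sX_u$ is the constant lift of that of $\sX_y$. By the Grothendieck--Messing theorem \cite[V.1.6]{Me}, deformations of $\sX_y$ to $k[\eps]$ correspond bijectively to lifts of the Hodge filtration. By rigidity of quasi-isogenies, these deformations are the tangent vectors of $\RZ$ at $y$.
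\end{proof}

\section{The Bruhat--Tits stratification}

\subsection{Points of special cycles}
\subsubsection{}
Let $\Lambda\subset\bV$ be a vertex lattice and $y\in\cN_L^{(\ell)}(k)$. Apply Lemma \ref{lem:cliff}(1) to $\bD_y=D(\Phi M_y,\ell)$. Since $\Lambda_W$ is stable, we obtain
\begin{equation}\label{eq:cycles}
y\in\cZ(\Lambda)\iff\Lambda_W\subset M_y,\qquad y\in\cY(\Lambda^\vee)\iff M_y\subset\Lambda_W .
\end{equation}
Until the end of \S\ref{ss:iso}, fix $\Lambda\in\cV^{\ge h}$ and write $Z=\cZ_\red^{(\ell)}(\Lambda)$ and $S=S_\Lambda^{(\ell)}$. By \eqref{eq:cycles} and Proposition \ref{prop:points}, the map
\[
y\mapsto\sV_y=M_y/\Lambda_W
\]
is a bijection $Z(k)\to S(k)$. If $t_\Lambda=h$, both schemes are $\Spec k$. So we assume $t_\Lambda>h$ and use the notation of \S\ref{sss:H}.

\begin{lemma}\label{lem:graph}
The scheme $Z$ is projective. The graph of $y\mapsto\sV_y$ is the set of $k$-points of a reduced closed subscheme $\Gamma\subset Z\times S$.
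\end{lemma}

\begin{proof}
By Lemma \ref{lem:GM}(2) and \eqref{eq:equiv}, the lattices $pF^{-1}\bD_y$ for $y\in Z(k)$ lie in one orbit of the bounded group $\cH(W)$. So $p^aD_W\subset\bD_y\subset p^{-a}D_W$ for some $a$ independent of $y$. As $Z$ is reduced and closed in $\RZ$, it is closed in one of the projective schemes of \S\ref{ss:RZ}.

Let $\mathcal E$ be the vector bundle on $Z$ given by the Dieudonn\'e crystal of the universal $p$-divisible group. Its fibre at $y$ is $\bD_y/p\bD_y$. For $x\in\Lambda^\vee$ the element $px\in\Lambda$ acts on $\mathcal E$, and it acts by zero if $x\in\Lambda$. This gives a map of vector bundles
\[
\Omega\otimes_k\mathcal O_Z\to\mathcal{E}nd(\mathcal E).
\]
By Lemma \ref{lem:cliff}(1), its kernel at $y$ is $\{x\in\Lambda_W^\vee:x\bD_y\subset\bD_y\}/\Lambda_W=\Phi\sV_y$. The rank is constant, so $y\mapsto\Phi\sV_y$ is a morphism $\psi:Z\to\OGr$. The graph is cut out by the equation $\psi(y)=\Phi(\sV)$.
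\end{proof}

\subsection{The isomorphism with $S_\Lambda$}\label{ss:iso}
\subsubsection{}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $T$ be liftable. Let $\alpha:T\to Z$ and $\beta:T\to S$ be morphisms such that $\beta(z)=\sV_{\alpha(z)}$ for all $z\in T(k)$. Then $d\alpha$ and $d\beta$ have the same kernel at every $k$-point of $T$.
\end{proposition}

\begin{proof}
Let $v$ be a tangent vector at $z\in T(k)$. Put $M=M_{\alpha(z)}$ and $N=D(M,\ell+1)$. The orbit map $\cH_k\to\OGr$ through $\beta(z)$ has a section over a big cell containing $\beta(z)$. So, after shrinking $T$, we may assume that $T=\Spec A/p$ with $A$ as in the definition of liftability, and that $\beta=\bar g\cdot\beta(z)$ for some $\bar g\in\cH(A/p)$. As $\cH$ is smooth and affine, $\bar g$ lifts to $g\in\cH(A)$. Lift $v$ to $\tilde v:A\to W[\eps]$. After multiplying $g$ on the right by an element of $\cH(W)$ that fixes $\beta(z)$, we have
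\[
\tilde v(g)=1+\eps\xi,\qquad\xi\in\Lie\cH .
\]

We claim that
\begin{equation}\label{eq:family}
g^{-1}\bD^1(\alpha,A)=N\otimes_WA\qquad\text{inside }D\otimes_{\Z_p}A[1/p].
\end{equation}
Let $\phi:A\to W$ be a homomorphism, with reduction $z'\in T(k)$. The hypothesis gives $M_{\alpha(z')}=\phi(g)\bullet M$. By Lemma \ref{lem:GM}(1),(2) and \eqref{eq:equiv}, $\phi$ maps the left side of \eqref{eq:family} onto $N$.

Let $f\in A[1/p]$ be a coordinate, in a basis of $N$, of an element of the left side. We have just seen that $\phi(f)\in W$ for all $\phi$. If $p^jf\in A$ with $j\ge1$, then $p^jf$ vanishes at every $k$-point of $T$, since all of these lift to $W$. As $T$ is reduced, $p^jf\in pA$, so $p^{j-1}f\in A$. Hence $f\in A$, which proves the inclusion $\subset$. This inclusion is surjective modulo every maximal ideal of $A$, again because $k$-points lift. Nakayama's lemma now gives \eqref{eq:family}.

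Apply $\tilde v$ to \eqref{eq:family}. By Lemma \ref{lem:GM}(1),
\[
\bD^1(d\alpha(v),W[\eps])=(1+\eps\xi)(N\otimes_WW[\eps]).
\]
By (N1) and Lemma \ref{lem:GM}(3), $d\alpha(v)=0$ if and only if $\xi$ preserves $N$. On the other hand, $d\beta(v)$ is the $k[\eps]$-point $(1+\eps\xi)\cdot(M/\Lambda_W)$ of $\OGr$. So $d\beta(v)=0$ if and only if $\xi$ preserves $M$. The two conditions agree by Lemma \ref{lem:cliff}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} and Proposition \ref{prop:dual}]
Let $\alpha:\Gamma\to Z$ and $\beta:\Gamma\to S$ be the projections from the graph in Lemma \ref{lem:graph}. They are proper and bijective on $k$-points, hence finite homeomorphisms. In particular $\Gamma$ is integral, by Theorem \ref{thm:S}. Since $\Gamma\subset Z\times S$, we have $\ker d\alpha\cap\ker d\beta=0$. Proposition \ref{prop:key} therefore shows that \emph{both differentials are injective on every liftable open subset of $\Gamma$}.

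Apply this first to the smooth locus of $\Gamma$. We find that $\beta$ is generically unramified. Being bijective, it is birational. Since $\beta$ is finite and $S$ is normal, $\beta$ is an isomorphism.

Now all of $\Gamma\cong S$ is liftable, by Theorem \ref{thm:S}. So $\alpha$ is proper and injective on $k$-points and on tangent vectors, and is therefore a closed immersion. It is surjective and $Z$ is reduced, so it is an isomorphism.

Thus $Z\cong S$, and the geometric assertions are in Theorem \ref{thm:S}. The statements on $\cY$-cycles and Proposition \ref{prop:dual} follow from \S\ref{sss:dual}, since a morphism of varieties is determined by its effect on $k$-points.
\end{proof}

\begin{remark}
The crystal itself only yields the Frobenius twist $\psi$ of the desired map. A similar twist in the unitary case is discussed in \cite{HLS}. In \cite[\S7.3]{HZ} the untwisted map is built from a flat lift, with Frobenius, of an arbitrary reduced $k$-algebra of finite type. Such a lift need not exist. The use of $\Gamma$ avoids this point, since we only lift smooth varieties and $S$.
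\end{remark}

\subsection{The stratification}
\subsubsection{}
We now deduce the global statements.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (2) follows from (N2), Proposition \ref{prop:points} and Lemma \ref{lem:parity}.

For a vertex lattice $\Lambda\subset\bV$, let $T_\Lambda$ be $\cZ_\red^{(\ell)}(\Lambda)$ if $t_\Lambda\ge h$, and $\cY_\red^{(\ell)}(\Lambda^\vee)$ if $t_\Lambda\le h$. The two agree if $t_\Lambda=h$. By Proposition \ref{prop:crucial} and \eqref{eq:cycles}, the $T_\Lambda$ cover all $k$-points. They also form a locally finite family. Indeed, on a quasi-compact open subset the $\bD_y$ lie between two fixed lattices. By Lemma \ref{lem:cliff}(1) the same holds for the $M_y$, and $y\in T_\Lambda$ implies $pM_y\subset\Lambda_W\subset p^{-1}M_y$. So the union of the $T_\Lambda$ is closed, which proves (3).

Each $T_\Lambda$ is nonempty and connected by Theorem \ref{thm:2}. By Lemma \ref{lem:chain}, part (1) follows once we know that $T_\Lambda$ meets $T_{\Lambda'}$ whenever $\Lambda\subset\Lambda'$. If both types are at least $h$, or both at most $h$, then one of the two schemes contains the other. If $t_\Lambda>h>t_{\Lambda'}$, then $0<h<n$, and any lattice of type $h$ between $\Lambda$ and $\Lambda'$ gives a common point.
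\end{proof}

\subsubsection{}
It remains to record the decomposition of the cycles. Strata and intersections carry their reduced structure.

\begin{theorem}\label{thm:strata}
Fix $\ell$. For $\Lambda\in\cV^{\ge h}$, let $\cZ^\circ(\Lambda)$ be the complement in $\cZ_\red^{(\ell)}(\Lambda)$ of the $\cZ$-cycles of all vertex lattices of smaller type.
\begin{enumerate}
\item We have
\[
\cZ_\red^{(\ell)}(\Lambda)=\overline{\cZ^\circ(\Lambda)}=\bigsqcup_{\Lambda\subset\Lambda'\in\cV^{\ge h}}\cZ^\circ(\Lambda').
\]
\item The isomorphism of Theorem \ref{thm:2} identifies $\cZ^\circ(\Lambda)$ with $S_\Lambda^\circ\cap S_\Lambda^{(\ell)}$. This is a point if $t_\Lambda=h$. If $t_\Lambda>h>0$, it is the union $S_\Lambda^{\circ\heartsuit}\sqcup S_\Lambda^{\circ\dagger}$ of the Deligne--Lusztig varieties in Proposition \ref{prop:open}. If $h=0$, it is one of the $X_{P_\Lambda}(w_\Lambda^\pm)$, according to the parity of $\ell$.
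\item Let $\Lambda'\in\cV^{\le h}$. The intersection $\cZ_\red^{(\ell)}(\Lambda)\cap\cY_\red^{(\ell)}(\Lambda'^\vee)$ is empty unless $\Lambda\subset\Lambda'$. In that case it is identified with
\[
S_{\Lambda',\Lambda}=\bigsqcup_{\substack{\Lambda\subset\Lambda_1\subset\Lambda_2\subset\Lambda'\\ (\Lambda_1,\Lambda_2)\ \mathrm{relevant}}}X_{\Lambda_1,\Lambda_2}.
\]
The intersection of $\cZ_\red^{(\ell)}(\Lambda)$ with the union of all these $\cY$-cycles is $\bigcup_{\Lambda'}S_{\Lambda',\Lambda}$, the locus where $\sV^+$ is totally isotropic.
\item The corresponding statements for $\cY_\red^{(\ell)}(\Lambda^\vee)$, with $\Lambda\in\cV^{\le h}$, are obtained by replacing $(L,h,\Lambda)$ with $(L^\sharp,n-h,\Lambda^\sharp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y$ be a $k$-point of $\cZ_\red^{(\ell)}(\Lambda)$ and put $\Lambda_y=M_y\cap\bV$. By \S\ref{sss:vertex}, $\Lambda_y$ lies in $\cV^{\ge h}$, and $\sV_y^-=\Lambda_{y,W}/\Lambda_W$. By \eqref{eq:cycles}, $y$ lies on $\cZ(\Lambda')$ exactly when $\Lambda'\subset\Lambda_y$. So for $\Lambda'\in\cV^{\ge h}$ we have $y\in\cZ^\circ(\Lambda')$ if and only if $\Lambda'=\Lambda_y$. This gives the disjoint union in (1) and, with Proposition \ref{prop:open}, part (2). The complement of $\cZ^\circ(\Lambda)$ is the finite union of the $\cZ_\red^{(\ell)}(\Lambda')$ with $\Lambda\subsetneq\Lambda'\in\cV^{\ge h}$. These have smaller dimension by Theorem \ref{thm:2}, so $\cZ^\circ(\Lambda)$ is dense.

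Part (3) follows from \eqref{eq:cycles}, \S\ref{sss:vertex} and Proposition \ref{prop:linear}. Part (4) follows from Proposition \ref{prop:dual}.
\end{proof}

\end{document}
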